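\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\coker}{coker}

\title{Geometric formality of simply connected five-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed simply connected five-manifold has a Riemannian metric whose harmonic forms are closed under the wedge product if and only if its second Betti number is at most one. The metrics come from complementary foliations of dimensions two and three with invariant transverse volume forms. We show that such foliations exist precisely when the second Betti number is odd.
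\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric on a closed oriented manifold is formal if its harmonic forms make up an algebra under the wedge product, and a manifold with such a metric is geometrically formal. Kotschick~\cite{Formal} introduced this notion and proved that up to dimension four it forces the real cohomology to be that of a compact symmetric space. The converse fails, even for simply connected manifolds: the non-trivial $S^2$-bundle over $S^2$ is not geometrically formal~\cite{Scal}.

The existing classification results use additional assumptions. B\"ar~\cite{Baer} treated formal metrics of non-negative sectional curvature in dimension four. Kotschick~\cite{Scal} asked only for some metric of non-negative scalar curvature, and showed that a simply connected geometrically formal four-manifold with this property is a homotopy sphere, $\C P^2$ or $S^2\times S^2$. In higher dimensions there are results for large first Betti number~\cite{Scal}, and for homogeneous spaces and biquotients~\cite{KT,AZ,Sf}. Terzi\'c~\cite{Te} began the study of dimensions five and six under the assumption of rational ellipticity.

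In this paper we classify the simply connected geometrically formal five-manifolds up to diffeomorphism. No curvature assumption is made. A condition on the scalar curvature would be of no help, since all simply connected five-manifolds have metrics of positive scalar curvature~\cite{GL}.

\begin{thm}\label{t:main}
A closed simply connected five-manifold $M$ is geometrically formal if and only if $b_2(M)\leq 1$, that is, if and only if it is diffeomorphic to:
\begin{enumerate}
\item a rational homology sphere, or
\item the connected sum of a rational homology sphere with one of the two $S^3$-bundles over $S^2$.
\end{enumerate}
\end{thm}

Every metric on a rational homology sphere is formal. The second case contains infinitely many manifolds, among which, to our knowledge, only $S^2\times S^3$ was known to be geometrically formal. The manifolds with $b_2\leq 1$ are exactly the rationally elliptic ones, compare~\cite[Proposition~1]{Te}, and so we have:

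\begin{cor}
For a closed simply connected five-manifold $M$ the following are equivalent:
\begin{enumerate}
\item $M$ is geometrically formal,
\item $M$ is rationally elliptic,
\item $M$ has the real cohomology algebra of $S^5$ or of $S^2\times S^3$.
\end{enumerate}
\end{cor}

The existence part of Theorem~\ref{t:main} is a statement about foliations. By a \emph{volume pair} on an oriented five-manifold we mean a closed two-form $\alpha$ and a closed three-form $\beta$, both pointwise decomposable, with $\alpha\wedge\beta>0$. Their kernels are complementary foliations with invariant transverse volume forms. This is the five-dimensional counterpart of the symplectic pairs of Bande and Kotschick~\cite{BK}. The obvious examples are flat bundles with volume-preserving holonomy, and these are never simply connected unless they are products. Nevertheless, the only obstruction to a volume pair is the one visible in the tangent bundle:

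\begin{thm}\label{t:pair}
For a closed simply connected five-manifold $M$ the following are equivalent:
\begin{enumerate}
\item $M$ carries a volume pair,
\item $M$ has a field of tangent two-planes,
\item $b_2(M)$ is odd.
\end{enumerate}
\end{thm}

That (2) implies (3) is due to Atiyah~\cite{At}. Our contribution is that (3) implies (1). The other half of Theorem~\ref{t:main} holds more generally:

\begin{thm}\label{t:obstr}
A geometrically formal closed oriented five-manifold with finite fundamental group has $b_2\leq 1$.
\end{thm}

This is proved in Section~\ref{s:obstr}, where we also see that the assumption on the fundamental group cannot be weakened to $b_1=0$.

To prove Theorem~\ref{t:pair} we modify $S^2\times T^3$ near closed leaves of $\ker\alpha$ that have hyperbolic holonomy. Section~\ref{s:tools} shows that near such a leaf a volume pair can be built from cohomological data alone. Three modifications kill the fundamental group, and further ones produce all possible second homology groups and Stiefel--Whitney classes. This is done in Section~\ref{s:models}, using quadruples of handlebodies as in the multisections of Islambouli and Naylor~\cite{IN}. The two-dimensional foliations on the different pieces do not match at first. We repair this by writing the discrepancy as a product of commutators, in the way that Kotschick and Morita~\cite{KM} flatten surface bundles by adding handles to the base. The new handles are then cancelled by a version of the knot surgery of Fintushel and Stern~\cite{FS}. The proof is completed in Section~\ref{s:final}.

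\section{Preliminaries}\label{s:prelim}

All manifolds, maps and forms are smooth, with corners rounded where necessary. Homology has integer coefficients and cohomology has real coefficients.

\subsection{Geometric formality}

For a formal metric the pointwise inner product of any two harmonic forms is constant~\cite{Formal}. Note also that a two-form is decomposable if and only if its square vanishes.

\begin{lem}\label{l:formal}
A closed oriented five-manifold with $b_1=0$ and $b_2=1$ is geometrically formal if and only if it carries a volume pair.
\end{lem}
\begin{proof}
For a formal metric, a non-zero harmonic two-form $\alpha$ has no zeros, and $\alpha\wedge\alpha=0$ because $b_4=0$. Thus $(\alpha,*\alpha)$ is a volume pair. Conversely, given $(\alpha,\beta)$, choose a metric for which the two kernels are orthogonal and $|\alpha|=|\beta|=1$, as in~\cite[Proposition~15]{BK}. Then $*\alpha=\beta$. So $1$, $\alpha$, $\beta$ and $\alpha\wedge\beta$ are harmonic. They span all harmonic forms, and their span is an algebra.
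\end{proof}

\subsection{Simply connected five-manifolds}\label{ss:barden}

By Smale~\cite{Sm} and Barden~\cite{Bar}, a closed simply connected five-manifold is determined up to diffeomorphism by the group $H_2$ together with the homomorphism $w_2\colon H_2\to\Z/2$. In particular it is determined by its homotopy type. Their list shows that, if $b_2$ is odd, then $(H_2,w_2)$ is the direct sum of one copy of $\Z$, on which $w_2$ may or may not vanish, and of finitely many summands of the following kinds:
\begin{enumerate}
\item[(a)] $\Z/k\oplus\Z/k$ with $w_2=0$, where $k=0$ or $k\geq 2$, and $\Z/0=\Z$,
\item[(b)] $\Z/2^j\oplus\Z/2^j$ with $w_2\neq 0$, where $j\geq 1$,
\item[(c)] $\Z/2$ with $w_2\neq 0$.
\end{enumerate}

\subsection{Plane fields}

We need the following case of Atiyah's theorem on the Kervaire semi-characteristic~\cite{At}. It is often stated for pairs of vector fields, so we recall the argument.

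\begin{thm}\label{t:At}
If a closed oriented five-manifold has a field of oriented two-planes, then $b_0+b_2+b_4$ is even.
\end{thm}
\begin{proof}
Identify forms with the Clifford algebra bundle of a metric. The composition $D$ of $d+d^*$ with Clifford multiplication by the volume element is a real skew-adjoint elliptic operator on even forms. Its kernel has dimension $b_0+b_2+b_4$. Right multiplication $J$ by the unit bivector of the plane field is orthogonal, satisfies $J^2=-1$, and commutes with the symbol of $D$. So $\frac12(D+JDJ^{-1})$ is skew-adjoint, has the same symbol, and has a complex vector space as its kernel. The parity of the dimension of the kernel is a deformation invariant of real skew-adjoint elliptic operators.
\end{proof}

\subsection{Volume-preserving diffeomorphisms}\label{ss:flux}

Let $\nu$ be the standard volume form on $T^3$. The flux of a volume-preserving isotopy generated by vector fields $X_t$ is $\int_0^1[i_{X_t}\nu]\,dt\in H^2(T^3)$. It defines a homomorphism on the group of such isotopies starting at the identity, taken up to homotopy with fixed ends. Let $G$ be the kernel.

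\begin{thm}\label{t:simple}
The group $G$ is simple.
\end{thm}

Indeed, the group of time-one maps of isotopies with zero flux is simple by a theorem of Thurston, see~\cite[Chapter~5]{Ban}. By Hatcher~\cite{H1,H2} and Moser~\cite{Mo}, every loop of volume-preserving diffeomorphisms of $T^3$ based at the identity is homotopic to a loop of translations. Such a loop is contractible if its flux vanishes, so elements of $G$ are determined by their time-one maps.

\section{Obstructions}\label{s:obstr}

\begin{proof}[Proof of Theorem~\ref{t:obstr}]
Fix a formal metric, and assume that $b_2>0$. Since $b_4=0$, all harmonic two-forms are decomposable. They have no zeros unless they vanish identically. So there is an oriented plane field, and $b_2$ is odd by Theorem~\ref{t:At}.

A linear space of decomposable two-forms either consists of multiples $e\wedge\lambda$ of a fixed covector $e$, or is $\Lambda^2U$ for a three-dimensional space $U$ of covectors. Thus $b_2\leq 4$, and we only have to exclude $b_2=3$. Take three pointwise orthonormal harmonic two-forms $\omega_1,\omega_2,\omega_3$, and lift them to the compact universal covering. Which of the two algebraic types occurs does not depend on the point, since the two types form disjoint compact orbits of $O(5)$. In each case we shall find a closed one-form without zeros, which is impossible on a closed simply connected manifold. Below, $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$, and we omit the wedge signs.

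\medskip
\noindent\emph{First case: the $\omega_i$ span $\Lambda^2U$.} There is a global orthonormal frame $e_1,e_2,e_3$ of $U$ with $\omega_i=\pm e_je_k$. Then $*\omega_i=\pm e_i\chi$, where $\chi$ is a unit section of $\Lambda^2U^\perp$. The flow of a vector field annihilated by $U$ preserves the closed forms $\omega_i$. These determine the $e_i$ up to sign, so the flow preserves the $e_i$. Hence $de_i\in\Lambda^2U$. Let $\kappa\chi$, with $\kappa\in U$, be the component of $d\chi$ in $U\otimes\Lambda^2U^\perp$. From $d(e_i\chi)=0$ we get $de_i=e_i\kappa$, and then $0=d(e_je_k)=-2\kappa e_je_k$. Thus $\kappa=0$, and $e_1$ is closed.

\medskip
\noindent\emph{Second case: the $\omega_i$ have a common factor.} There is a global orthonormal coframe $e_0,\ldots,e_4$ with $\omega_i=e_0e_i$ and $*\omega_i=\pm e_4e_je_k$. Let $U$ be the span of $e_1,e_2,e_3$. Multiplying $d(e_0e_i)=0$ by $e_0$ gives $e_0\,de_0\,e_i=0$ for $i=1,2,3$, so that $e_0\,de_0=0$. It follows that
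$$
de_0=-\kappa e_0 \ , \qquad de_i=\kappa e_i+e_0\lambda_i \ ,
$$
for a one-form $\kappa$ and one-forms $\lambda_i=\sum_{l=1}^3\lambda_{il}e_l+p_ie_4$. Multiplying $d(e_4e_je_k)=0$ by $e_4$ shows that $de_4=\sigma e_4+A$ with $A\in\Lambda^2U$. The equation $d(e_4e_je_k)=0$ itself now reads
$$
(\sigma+2\kappa)e_je_k+e_0(\lambda_je_k+e_j\lambda_k)\equiv 0 \pmod{e_4} \ .
$$
Comparing coefficients, we find that $(\lambda_{il})$ is a multiple $\lambda$ of the identity matrix, and that $\sigma+2\kappa+2\lambda e_0\equiv 0$ modulo $e_4$. After replacing $\kappa$ by $\kappa+\lambda e_0$ we have
\begin{equation}\label{eq:str}
de_0=-\kappa e_0 \ , \qquad de_i=\kappa e_i+p_ie_0e_4 \ , \qquad de_4=-2\kappa e_4+A \ .
\end{equation}
In particular $d(e_0e_4)=-3\kappa e_0e_4-e_0A$.

Differentiating the first equation gives $d\kappa=e_0(\rho+ne_4)$ for some $\rho\in U$ and some function $n$. Differentiating the second gives
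$$
e_0(\rho e_i-p_iA)+(dp_i-4p_i\kappa+ne_i)e_0e_4=0 \ .
$$
So the three forms $\rho e_i$ are multiples of $A$, which forces $\rho=0$. Let $X$ be the vector field dual to $e_1$. From the last equation and from $d(ne_0e_4)=0$ we obtain
$$
Xp_1=4p_1\kappa(X)-n \ , \qquad Xn=3n\kappa(X) \ .
$$
Moreover,~\eqref{eq:str} gives $d(e_0e_2e_3e_4)=-\kappa e_0e_2e_3e_4$, and so $\operatorname{div}X=-\kappa(X)$.

The open set $\{n\neq 0\}$ is invariant under the flow of $X$. On this set $X'=n^{1/3}X$ is smooth, and it is complete because $n$ is bounded. The above formulas show that
$$
\operatorname{div}X'=0 \ , \qquad X'(p_1n^{-4/3})=-1 \ .
$$
The volume is finite, so this contradicts Poincar\'e recurrence unless the set is empty. Thus $d\kappa=0$. Writing $\kappa=df$, we see that $\exp(f)\,e_0$ is closed.
\end{proof}

\begin{ex}
The holonomy representation of the flat Hantzsche--Wendt three-manifold is the sum of the three non-trivial characters $\chi_1,\chi_2,\chi_3$ of $(\Z/2)^2$. Let its fundamental group act on $T^2$ by $\chi_1=\pm1$. The associated $T^2$-bundle is an oriented flat five-manifold with holonomy representation $3\chi_1\oplus\chi_2\oplus\chi_3$. Its harmonic forms are parallel, so it is geometrically formal. It has $b_1=0$ and $b_2=3$.
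\end{ex}

\section{Constructions of volume pairs}\label{s:tools}

We shall build volume pairs from pieces whose boundaries fibre over circles, with projection $t$. A pair is \emph{cylindrical} if there is a collar, with coordinate $r$, on which $\alpha=\pm dt\wedge dr$ and $\beta$ is pulled back from the boundary. Cylindrical pairs can be glued by any orientation-reversing diffeomorphism of boundary components that preserves $t$ and the restriction of $\beta$.

\subsection{Saddle blocks}\label{ss:saddle}

Put $\delta=1/10$ and $I=[-\delta,\delta]$. On the $(u,v)$-plane consider
$$
Q=uv \ , \qquad h=\tfrac12(v^2-u^2) \ , \qquad dQ\wedge dh=(u^2+v^2)\,du\wedge dv \ .
$$
The region $O=\{|Q|\leq\delta,\ |h|\leq\delta\}$ is an octagon. Its four sides with $|h|=\delta$ are parametrized by $Q\in I$. We call them $I_1,\ldots,I_4$, in cyclic order, in such a way that $Q=-\delta$ on the side between $I_1$ and $I_2$. Indices are read modulo $4$. The map $-1$ preserves $Q$ and $h$, and takes $I_i$ to $I_{i+2}$.

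Let $S$ be a closed connected orientable surface. Let $C=C_1\sqcup C_2$, where $C_1$ and $C_2$ are compact connected three-manifolds with $\partial C_1=S_1\sqcup S_2$ and $\partial C_2=S_3\sqcup S_4$, and each $S_i$ is a copy of $S$. Gluing $S_i\times I$ to $S\times I_i$, with $h$ as a collar coordinate, we obtain a four-manifold
$$
W=(S\times O)\cup(C\times I) \ ,
$$
which we assume to be orientable. The function $Q$ extends to $W$ as the projection to $I$, and $\partial W=\{Q=\pm\delta\}$. The level $Q=-\delta$ has two components $N_j=C_j\cup(S\times\text{arc})$.

Fix a sign $\varepsilon$. Let $\varphi$ be a diffeomorphism of $W$ which is of the form $\mu\times\varepsilon$ on $S\times O$, with $\mu$ preserving the orientation of $S$, and of the form $\varphi_C\times\operatorname{id}$ on $C\times I$. We call its mapping torus $t\colon E\to\R/\Z$ a \emph{saddle block}. The map $(t,Q)$ is singular exactly along the mapping torus $Y$ of $S\times\{0\}$. Given an orientation of $E$, we orient the regular fibres so that they are positively co-oriented by $dt\wedge dQ$.

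\begin{prop}\label{p:saddle}
Let $\zeta\in H^3(E)$ be positive on $N_1$ and $N_2$, and non-zero on $Y$. Then $E$ carries a cylindrical volume pair with $[\beta]=\zeta$, and with $\alpha=dt\wedge dQ$ near $\partial E$.
\end{prop}
\begin{proof}
The block is the union of the mapping torus $E_O$ of $S\times O$ and of $Z\times I$, where $Z$ is the mapping torus of $\varphi_C$. By Moser's theorem there is a closed two-form $\omega$ on $Y$ that restricts to an area form of total area one on each fibre. Pull it back to $E_O$, and choose its sign so that $\omega\wedge dt\wedge du\wedge dv$ is positive. On $E_O$ set
$$
\beta_O=\omega\wedge(\kappa\,dt+\eta\,dh) \ ,
$$
where $\eta>0$ is small and the constant $\kappa\neq0$ is determined by $\int_Y\beta_O=\zeta(Y)$. Choose an even function $\rho$ with support in the interior of $O$, such that $\kappa\rho\geq0$ and $\rho(0)\neq0$, and define on all of $E$
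$$
\alpha=dt\wedge dQ+\rho\,du\wedge dv \ .
$$
Both forms are closed. They are decomposable because $\alpha$ and $\omega$ are locally pulled back from three-manifolds. On $E_O$ we have
$$
\alpha\wedge\beta_O=\big(\eta(u^2+v^2)+\kappa\rho\big)\,\omega\wedge dt\wedge du\wedge dv>0 \ .
$$

Since $E_O$ retracts to $Y$, the class $\zeta$ has a representative $\gamma$ that is given by the formula for $\beta_O$ on a neighbourhood of $E_O$. Let $\gamma_0$ be its restriction to $Z\times\{0\}$. This is positive on the fibres $C$ near their boundary. By Stokes's theorem
$$
\int_{C_j}\gamma_0=\zeta(N_j)-2\delta\eta \ ,
$$
which is positive for small $\eta$. On each fibre, $\gamma_0$ can therefore be made positive by adding the differential of a two-form supported in the interior. The same two-form works for nearby fibres. Patching with a partition of unity in $t$, as in Thurston's argument~\cite{Th}, we find a two-form $\xi$ on $Z$, vanishing near $\partial Z$, such that $\gamma_0+d\xi$ is positive on all fibres.

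Define $\beta$ to be $\beta_O$ on $E_O$, and the pullback of $\gamma_0+d\xi$ on $Z\times I$. These fit together smoothly, because in the coordinates $(h,Q)$ the form $\beta_O$ does not involve $Q$. Every three-form on the four-manifold $Z$ is decomposable, so $(\alpha,\beta)$ is a volume pair. It is cylindrical for the collar coordinate $Q$. Finally, $E$ deformation retracts to $E_O\cup(Z\times\{0\})$, where $\beta-\gamma=d\xi$. Thus $[\beta]=\zeta$.
\end{proof}

\subsection{Knot surgery}

Let $K$ be the exterior of a trefoil knot. It fibres over the circle, with fibre a punctured torus $F$ and with monodromy equal to the identity near $\partial F$. Give $T^3$ coordinates $(s,y,z)$. By \emph{knot surgery} along an embedded $D^2\times T^3$ we mean its replacement by $K\times T^2$. Here $\partial F$ is identified with $\partial D^2$, the meridian of the knot with the $y$-circle, and $T^2$ with the $(s,z)$-torus.

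\begin{prop}\label{p:neck}
Let $\beta_0$ and $\beta_1$ be cohomologous closed three-forms on $B=S^1\times T^3$ that are positive on the fibres $\{t\}\times T^3$. After knot surgeries along finitely many disjoint fibres, $[0,1]\times B$ carries a cylindrical volume pair whose three-form restricts to $\beta_i$ on $\{i\}\times B$.
\end{prop}
\begin{proof}
After scaling, and after fibrewise isotopies given by Moser's theorem, we may assume that both forms restrict to $\nu$ on every fibre. The kernel of $\beta_i$ is then a flat connection over $S^1$, whose parallel transport is a volume-preserving isotopy $\psi_i$. Up to sign, its flux is the $H^1(S^1)\otimes H^2(T^3)$-component of $[\beta_i]$. Hence $\psi_1\psi_0^{-1}\in G$.

Choose $f_1,f_2\in G$, supported in a ball disjoint from the torus $\{y=0\}$, with $c=[f_1,f_2]\neq1$. By Theorem~\ref{t:simple} we can write
$$
\psi_1\psi_0^{-1}=\prod_{j=1}^m g_jc^{\pm1}g_j^{-1} \ , \qquad g_j\in G \ .
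$$
Let $P$ be the annulus $[0,1]\times S^1$ with $m$ discs removed. The equation holds for homotopy classes of isotopies, so it defines a volume-preserving flat connection on the product bundle $P\times T^3$. This connection is the given one over the two ends, and its parallel transport around the $j$-th hole is $g_jc^{\pm1}g_j^{-1}$. The pullback of an area form on $P$ and the transverse volume form of the connection make up a cylindrical volume pair.

It remains to fill the holes. On $F\times T^3$ take the flat connection with holonomies $f_1$ and $f_2$ along the two generators of $\pi_1(F)$, in the order which gives the required boundary holonomy $c^{\pm1}$. We can take it to be the product connection near $F\times\{y=0\}$. There the corresponding volume pair consists of an area form on $F$ and of $\nu$. Cut along $F\times\{y=0\}$, and reglue by an area-preserving representative of the monodromy of the trefoil. This preserves both forms, and turns $F\times T^3$ into $K\times T^2$ without changing the boundary. Glue the result into the $j$-th hole using $g_j$. Since $g_j$ is isotopic to the identity, this is a knot surgery.
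\end{proof}

\section{Modifications of $S^2\times T^3$}\label{s:models}

Let $M_0=S^2\times T^3$, with coordinates $(x,y,z)$ on $T^3$, and let $\beta_0=dx\wedge dy\wedge dz$. We first deform the product volume pair so that saddle blocks appear in it, and then replace these blocks by others with the same boundary.

\subsection{Standard blocks}\label{ss:standard}

Let $\ell=1$ if $\varepsilon=1$, and $\ell=2$ if $\varepsilon=-1$. On the disc $D=\{|w|\leq2\}\subset\C$ with $w=\pm1$ removed, define $Q\in\R$ and $h\in\R/\ell\Z$ by
$$
Q+ih=\frac{\ell}{2\pi}\log(1-w^2) \ .
$$
Near $w=0$ we have $Q+ih=-\frac{i}{2}(u+iv)^2$ for an odd holomorphic coordinate $u+iv$, in agreement with Subsection~\ref{ss:saddle}. The set $\Pi=\{|Q|\leq\delta\}$ is a pair of pants in the interior of $D$. It is the union of $O$ and two bands, which are interchanged by $w\mapsto-w$.

Let $U$ be the quotient of $D\times\R$ by $(w,x)\mapsto(\varepsilon w,x+1)$. Choose an even area form $\Omega$ on $D$, which is Euclidean near $\partial D$ and equal to $dQ\wedge dh$ near $\partial\Pi$. Choose an even function $H$, which equals $Q$ near $\partial\Pi$. Near $\partial D$ let $H=0$ if $\varepsilon=1$, and $H=\pi|w|^2/2$ if $\varepsilon=-1$. Then
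$$
\alpha_0=\Omega+dx\wedge dH
$$
and $\beta_0$ form a volume pair on $U\times T^2$, where $T^2$ is the $(y,z)$-torus. For $\varepsilon=-1$ we identify $U$ with $D\times S^1$ by the coordinate $e^{-\pi ix}w$. For both signs, $\alpha_0$ is then the Euclidean area form of $D$ near the boundary of $D\times T^3$. So we can insert this pair into $M_0$ over any finite collection of disjoint discs in $S^2$, extending $\alpha_0$ by an area form on the rest of $S^2$. Over each disc we are free to permute $(x,y,z)$ cyclically.

Over $\Pi$ put $t=x-h$. The map $(w,x)\mapsto(w,t)$ is a diffeomorphism of $\Pi\times\R/\ell\Z$ that commutes with $(w,x)\mapsto(\varepsilon w,x+1)$. It identifies the part of $U\times T^2$ lying over $\Pi$ with the mapping torus of $\varepsilon\times\operatorname{id}$ on $W_0=\Pi\times T^2$. This is a saddle block $E_0$ with $S=T^2$, in which each $C_j$ is the product of $T^2$ and an interval. Near $\partial E_0$ we have
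\begin{equation}\label{eq:bdry}
\alpha_0=dt\wedge dQ \ , \qquad \beta_0=(dt+dh)\wedge dy\wedge dz \ .
\end{equation}
Thus the pair is cylindrical on the complement of the interior of $E_0$. Each component of $\partial E_0$ is a trivial $T^3$-bundle over a circle, with $T^2$ as a factor of the fibre. (For $\varepsilon=-1$ the base circle of $\{Q=-\delta\}$ has length two.)

\subsection{Modified blocks}\label{ss:modified}

Fix a disc $\Delta\subset T^2$, a slightly larger disc $\Delta^+$, and disjoint collars $P_i$ of the $S_i$ in $C$. We change $C$ inside these collars in one of two ways.

\medskip
\noindent\emph{Type A.} Here $\varepsilon=1$ and $\varphi=\operatorname{id}$. Let $A\subset P_1$ be a solid torus around a $z$-circle, with a finger that meets $S_1$ in the disc $\Delta\subset\partial A$. Let $A'$ be a solid torus with the same boundary, such that $A\cup A'=S^3$. Remove $A$ from $P_1$. Along $\Delta$, attach copies of $A$ to $P_2$ and $P_4$, and attach $A'$ to $P_3$. All four boundary components become copies of $S=T^2\#\partial A$.

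\medskip
\noindent\emph{Type B.} Let $\Sigma$ be a closed oriented surface containing $\Delta$. Let $V_1,\ldots,V_4$ be handlebodies with boundary $\Sigma$, such that $V_i\cup V_{i+1}=S^3$ for all $i$. Let $\mu$ be an orientation-preserving diffeomorphism of $\Sigma$ which extends to diffeomorphisms $V_i\to V_i$ if $\varepsilon=1$, and $V_i\to V_{i+2}$ if $\varepsilon=-1$. After an isotopy, these are the identity near $\Delta$. Attach $V_i$ to $P_i$ along $\Delta$, so that $S=T^2\#\Sigma$. Extend the monodromy of $W_0$ by $\mu$.

\medskip
In both cases we obtain a new saddle block $E$, with fibre $W$. Its boundary is that of $E_0$. To see this, note that the boundary levels of $W$ are formed by joining the $i$-th end of $C$ to the $(i+1)$-st. For type A, joining the first end to the second or the fourth puts $A$ back in its place. In all other cases the effect is a connected sum with $S^3$, so that a ball is replaced by a ball. Every diffeomorphism of $D^3$ fixing the boundary is isotopic to the identity relative to the boundary~\cite{Cerf}. We can therefore identify $\partial E$ with $\partial E_0$, preserving $t$, by a diffeomorphism that is the identity away from the modification.

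The change takes place in
$$
R_0=(\Delta^+\times O)\cup\bigcup_i(B_i\times I)\subset W_0 \ ,
$$
where $B_i\subset P_i$ is a half-ball with base $\Delta^+$, except that for type A we take $B_1$ to be a solid torus slightly larger than $A$, again with base $\Delta^+$. Let $R\subset W$ be the corresponding modified piece, and let $\widehat R_0$ and $\widehat R$ be the mapping tori. Then $\partial\widehat R=\partial\widehat R_0$, and exchanging $E_0$ for $E$ in $M_0$ is the same as exchanging $\widehat R_0$ for $\widehat R$.

\begin{lem}\label{l:A}
For type A we have $R_0=S^1\times D^3$. The manifold $R$ is simply connected, $H_3(R,\partial R)=0$, and $H_2(R,\partial R)\to H_1(\partial R)=\Z$ is an isomorphism. Exactly one of the two spin structures on $\partial R_0$ extends over $R$, and either one can be obtained by the choice of $A'$.
\end{lem}
\begin{proof}
Up to homotopy, $R$ is a punctured torus with three discs attached, two along the meridian of $A$ and one along that of $A'$. So $R$ is simply connected with $H_2(R)=\Z$, and the homological claims follow by duality. They imply that the intersection form vanishes. Thus $R$ has a unique spin structure.

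Replace $A'$ by its image under the Dehn twist along a meridian of $A$. This changes the gluing of $R$ by the meridional twist of $B_1$, multiplied by the identity of $I$. On $\partial R_0=S^1\times S^2$ this map rotates the spheres once as we go around $S^1$, and so it interchanges the two spin structures.
\end{proof}

\begin{lem}\label{l:B}
For type B, the piece $R_0$ is a ball and $R$ is simply connected. If $L_i$ denotes the kernel of $H_1(\Sigma)\to H_1(V_i)$, then
$$
H_2(R)=\Big\{(c_1,\ldots,c_4)\in\bigoplus L_i \ \Big| \ \sum c_i=0\Big\} \ .
$$
The monodromy acts by $\mu_*$, shifting the indices by two if $\varepsilon=-1$, and
\begin{equation}\label{eq:w2}
w_2(c_1,\ldots,c_4)=\sum_{i<j}c_i\cdot c_j \pmod 2 \ .
\end{equation}
\end{lem}
\begin{proof}
Up to homotopy, $R$ is the union of the $V_i$ along the punctured surface $\Sigma^\circ$. Already $V_1\cup V_2$ is contractible, and $H_2(V_i,\Sigma^\circ)=L_i$. This gives all claims except for the last.

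A class $(c_i)$ is represented by the sum of three pieces: surfaces in the $V_i$ bounded by the $c_i$, the products of the $c_i$ with radial arcs from $I_i$ to the centre of $O$, and a two-chain in $\Sigma^\circ\times\{0\}$. For a second representative, move the four endpoints slightly forward along $\partial O$. Let the new arcs run near $\partial O$ to a common point between $I_4$ and $I_1$. The $i$-th new arc crosses the $j$-th old one once if $i<j$, and misses it otherwise. So the self-intersection number is given modulo two by~\eqref{eq:w2}.
\end{proof}

\subsection{The models}

Place standard blocks over three disjoint discs, using the three cyclic permutations of $(x,y,z)$, and replace them by blocks of type A. Over further discs, place finitely many standard blocks and replace them by blocks of type B. We allow one more change. For the first block of type A, the boundary component $B$ surrounding $w=1$ may be glued by the \emph{twist} $z\mapsto z+t$ instead of the identity. We call the resulting closed oriented five-manifolds \emph{models}.

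\begin{prop}\label{p:models}
Every model is simply connected. Every closed simply connected five-manifold with odd $b_2$ is diffeomorphic to a model.
\end{prop}
\begin{proof}
We add the ingredients one at a time.

\medskip
\noindent\emph{The blocks of type A.} The three pieces $\widehat R_0$ are tubular neighbourhoods of the three coordinate two-tori of $T^3$, lying over distinct points of $S^2$. Let $M^\circ\subset M_0$ be their complement, and let $M_1$ be obtained by gluing in the three copies of $S^1\times R$. We have $\pi_1(M^\circ)=\Z^3$, and each copy of $R$ kills one of the generators. So $M_1$ is simply connected.

By the Thom isomorphism $H_2(M_0,M^\circ)=0$ and $H_3(M_0,M^\circ)=\Z^3$. The products of $S^2$ with the coordinate circles generate the latter group. Hence $H_2(M^\circ)=H_2(M_0)=\Z\oplus H_2(T^3)$. By Lemma~\ref{l:A}, the map $H_2(M_1,M^\circ)\to H_1(M^\circ)$ is an isomorphism, and the image of $H_3(M_1,M^\circ)\to H_2(M^\circ)$ is spanned by the three coordinate tori. Therefore $H_2(M_1)=\Z$. It is generated by a sphere $S^2\times\{\text{pt}\}$ in $M^\circ$, which has trivial normal bundle. Thus $M_1$ is spin, for all choices of the solid tori $A'$.

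\medskip
\noindent\emph{The twist.} The hypersurface $B$ bounds a copy of $D^2\times T^3$ in $M_1$. Let $M^*$ be the closure of its complement. The angular coordinate on $\partial D^2$ is $h$, and $t=x-h$. Since $z\mapsto z+x$ extends over $D^2\times T^3$, the twist has the effect of filling $M^*$ with a new meridian $\theta\pm z$, where $\theta=\partial D^2$. Call the result $M_1'$.

The generating sphere meets $D^2\times T^3$ in a single disc, so $M^*$ and $M_1'$ are simply connected. For either filling we have an exact sequence
$$
H_2(B)\longrightarrow H_2(M^*)\oplus H_2(T^3)\longrightarrow H_2(\text{filled manifold})\longrightarrow\Z\longrightarrow0 \ .
$$
For $M_1$ the first map is therefore onto, and in particular $H_2(B)\to H_2(M^*)$ is onto. The coordinate two-tori in a fibre of $B$ bound in $M^*$, because they can be moved into the pieces $S^1\times R$. They also generate the summand $H_2(T^3)$ for both fillings. So the first map is onto for $M_1'$ as well, and $H_2(M_1')=\Z$.

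The unique spin structure of $M^*$ induces one on $B=T^4$. Its difference from the translation-invariant one is a homomorphism $\chi\colon H_1(B)\to\Z/2$. It extends over a filling if and only if $\chi$ is non-zero on the meridian. Thus $\chi(\theta)=1$, and $M_1'$ is spin if and only if $\chi(z)=0$. On $M^\circ$ the spin structure of $M_1$ is the restriction of one on $M_0$. Its value on the $z$-circle is determined by the requirement that it extend over the copy of $R$ that kills this circle. By Lemma~\ref{l:A} we can choose $A'$ so that $\chi(z)=1$. Then $H_2(M_1')=\Z$ with $w_2\neq0$.

\medskip
\noindent\emph{The blocks of type B.} Each of these replaces a tubular neighbourhood of a circle by $\widehat R$. The fundamental group of $\widehat R$ is infinite cyclic and is carried by the boundary, which is $S^1\times S^3$. So simple connectivity is preserved. By the Mayer--Vietoris and Wang sequences, $H_2$ acquires the direct summand
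$$
H_2(\widehat R)=\coker\big(\varphi_*-1\colon H_2(R)\to H_2(R)\big) \ ,
$$
with $w_2$ given by~\eqref{eq:w2}. It remains to realize the summands (a), (b) and (c) of Subsection~\ref{ss:barden}.

For (a) and (b) let $\varepsilon=1$, and let $S^3=V\cup V'$ be the standard Heegaard splitting of genus $g$. Write $H_1(\Sigma)=L\oplus L'$ for the corresponding kernels. Then $L\cong H_1(V')$ has a basis $e_1,\ldots,e_g$ given by the handles of $V'$, whose meridians $m_1,\ldots,m_g$ form the dual basis of $L'$. Sliding the $i$-th handle of $V'$ over the $j$-th gives an orientation-preserving diffeomorphism of $(S^3,V')$. It acts on $L$ by $e_i\mapsto e_i\pm e_j$, and preserves the curves $m_l$ with $l\neq j$. Turning the $i$-th handle around gives one that acts by $e_i\mapsto-e_i$ and preserves all the $m_l$ as unoriented curves. If a product $\mu$ of these acts on $L$ by $\Phi$, then it acts on $L'$ by the inverse transpose. So the cokernels of $\mu_*-1$ on $L$ and on $L'$ are isomorphic.

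For (a) take $g=2$ and $(V_1,V_2,V_3,V_4)=(V,V',V,V')$. Choose $\mu$ with
\begin{equation}\label{eq:Phi}
\Phi e_1=e_2 \ , \qquad \Phi e_2=-e_1+(2-k)e_2 \ ,
\end{equation}
which is possible since this matrix lies in $SL_2(\Z)$. Then $\coker(\Phi-1)=\Z/k$. The group $H_2(R)$ consists of the elements $(c,c',-c,-c')$, and is equivariantly isomorphic to $L\oplus L'$. By~\eqref{eq:w2} we have $w_2=0$.

For (b) take $g=3$ and $k=2^{j-1}$. Define $\Phi$ by~\eqref{eq:Phi} and by $\Phi e_3=e_1-e_3$. Then $\coker(\Phi-1)=\Z/2^j$, generated by $e_3$. We can realize $\Phi$ without sliding over the third handle, so that $\mu$ preserves the unoriented curve $m_3$. Thus $\mu$ commutes, up to isotopy, with the Dehn twist $\tau$ along $m_3$. Take $(V_1,V_2,V_3,V_4)=(V,V',\tau V,V')$, where $\tau V$ is the handlebody whose meridians are the images of those of $V$. As $\tau$ extends over $V'$, consecutive unions are three-spheres, and $\mu$ extends over all four handlebodies. The map
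$$
(c,c')\longmapsto(c,\ c',\ -\tau_*c,\ \tau_*c-c-c')
$$
is an equivariant isomorphism from $L\oplus L'$ to $H_2(R)$. Formula~\eqref{eq:w2} gives $w_2=c\cdot\tau_*c=c\cdot m_3$ modulo two, which is not identically zero.

For (c) let $\varepsilon=-1$ and $\Sigma=T^2$. Let the $V_i$ be the solid tori with meridians
$$
(1,0) \ , \quad (1,1) \ , \quad (0,1) \ , \quad (-1,1) \ .
$$
Consecutive meridians meet once, and the rotation $\mu$ by a right angle takes $V_i$ to $V_{i+2}$. Here $H_2(R)=\Z^2$ and $\varphi_*^2=-1$, so the cokernel of $\varphi_*-1$ has order two. On the class given by the relation $(1,0)-(1,1)+(0,1)=0$, the sum in~\eqref{eq:w2} has three odd terms. Thus $w_2\neq0$.

The proposition now follows from the theorem of Smale and Barden.
\end{proof}

\section{Existence of formal metrics}\label{s:final}

\begin{prop}\label{p:exist}
Every model carries a volume pair.
\end{prop}
\begin{proof}
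Let $M$ be a model. Outside the modified blocks we have the cylindrical pair $(\alpha_0,\beta_0)$. We first find a pair on each block $E$ whose three-form is cohomologous on $\partial E$ to the one coming from the outside.

Since $\widehat R_0$ is homotopy equivalent to a circle or a two-torus, $\beta_0$ is exact on a neighbourhood of it. So $\beta_0$ extends from the complement of the interior of $\widehat R_0$ to a closed form over $\widehat R$. This gives a class $\zeta\in H^3(E)$ restricting to $[\beta_0]$ on $\partial E$. By~\eqref{eq:bdry} it is positive on $N_1$ and $N_2$. Consider a copy of $T^2$ in the unmodified middle part of $C$, and the three-torus $Y'$ that it sweeps out in the $t$-direction. The modified collars show that $Y'$ is homologous to $\pm Y$ if $\varepsilon=1$, and to $\pm2Y$ if $\varepsilon=-1$. On $Y'$ the class $\zeta$ is represented by $dt\wedge dy\wedge dz$. Hence $\zeta(Y)\neq0$.

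If the twist is used, then the form induced on $B$ from the outside changes by $\pm\,dh\wedge dy\wedge dt$. Consider the class in $H^3(\partial E)$ that is given by this form on $B$ and vanishes on the other components. Its coboundary in $H^4(E,\partial E)$ is Poincar\'e dual to a $z$-circle, up to sign. This circle is null-homotopic in $E$ by Lemma~\ref{l:A}. So the class extends over $E$, and we add an extension to $\zeta$. This does not change the values on $N_1$ and $N_2$. Nor does it change the value on $Y'$, which can be pushed into the boundary component $Q=\delta$.

Proposition~\ref{p:saddle} now gives the required pairs on all blocks. Insert a collar at each boundary component of each block, and apply Proposition~\ref{p:neck} to it. We obtain a volume pair on a manifold $M'$ that arises from $M$ by finitely many knot surgeries. The meridian of each knot is a $y$-circle, in the coordinates of the adjacent block. We claim that $M'$ is diffeomorphic to $M$.

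Let $M^-$ be the complement in $M$ of the copies of $D^2\times T^3$ removed in the knot surgeries. In each collar, $M^-$ is the product of $T^3$ with a connected planar surface. So a coordinate circle of the $T^2$-factor can be moved across the collar within $M^-$. It can also be moved from any boundary component of a block to the outer one, $Q=\delta$, through the unmodified part of $C\times I$. The twist does not affect the $y$-circle. Each meridian is therefore freely homotopic in $M^-$ to one of the three coordinate circles of $T^3$ over the complement of the discs in $S^2$. From there it can be moved into the block of type A that kills this circle. Thus all the meridians are null-homotopic in $M^-$. A knot group is normally generated by a meridian, and so van Kampen's theorem gives $\pi_1(M')=\pi_1(M)=1$.

There is a map $K\to D^2\times S^1$ which is the identity on the boundary and induces an isomorphism in homology. It gives a map $M'\to M$ which is an isomorphism in homology, hence a homotopy equivalence. By Subsection~\ref{ss:barden} the two manifolds are diffeomorphic.
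\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pair}]
The kernel of $\beta$ is a two-plane field, so (1) implies (2). A plane field on a simply connected manifold is orientable, so (2) implies (3) by Theorem~\ref{t:At}. Propositions~\ref{p:models} and~\ref{p:exist} show that (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The bound $b_2\leq1$ is necessary by Theorem~\ref{t:obstr}. If $b_2=0$, then every metric is formal. If $b_2=1$, then Theorem~\ref{t:pair} provides a volume pair, and Lemma~\ref{l:formal} provides a formal metric. The description as connected sums is read off from Barden's list~\cite{Bar}.
\end{proof}

\begin{rem}
On the non-trivial $S^3$-bundle over $S^2$, the harmonic two-form of a formal metric is never pulled back from the base. If it were, then the kernel of its Hodge dual would be a flat connection, and the bundle would be trivial. In our construction the foliation $\ker\alpha$ has an open set of leaves that are three-tori, and it also has leaves with hyperbolic holonomy.
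\end{rem}

Each manifold in Theorem~\ref{t:main} has both a formal metric and a metric of positive scalar curvature. We do not decide here when a single metric has both properties. The constructions of Section~\ref{s:tools} have evident analogues in higher dimensions, but the identification of the resulting manifolds used the Smale--Barden classification. It would be interesting to know whether every simply connected manifold with the real cohomology of $S^2\times S^{2m+1}$ is geometrically formal, and in particular whether the Aloff--Wallach spaces considered in~\cite{KT,AZ} are.

\end{document}
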